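\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\cc{{\bf C}}
\def\cs{\mathop{\#}}
\def\co{\colon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Hausmann--Weinberger invariant of abelian groups]
{The Hausmann--Weinberger Invariant of Every Finitely Generated Abelian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausmann--Weinberger invariant, Kotschick invariant, abelian
fundamental group, four-manifold}


\begin{abstract}
For each finitely generated abelian group $G$ we determine the least Euler
characteristic of a closed oriented 4--manifold with fundamental group $G$.
The smooth and topological answers agree. We also show that the least value of
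$\chi-\sigma$ among topological manifolds with group $G$ is asymptotic to twice
the first Betti number of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Among the closed oriented 4--manifolds with a given fundamental group $G$ there
is one of smallest Euler characteristic. That Euler characteristic is the
invariant $q(G)$ of Hausmann and Weinberger~\cite{hw}, the subject of Problem
4.59 in~\cite{ki}. Throughout this paper
$$G=\zz/d_1\oplus\cdots\oplus\zz/d_k\oplus\zz^n,\qquad
1<d_1\mid d_2\mid\cdots\mid d_k,\qquad r=n+k,$$
and we put $d_i=0$ for $i>k$. In particular $d_1$ counts as even when $G$ is
free abelian. Writing $C(r,2)$ for the binomial coefficient, the homological
estimate of~\cite{hw} reads
\begin{equation}\label{lbound}
q(G)\ \ge\ \ell(G):=2-2r+C(r,2)+k .
\end{equation}

Kirk and Livingston~\cite{kl} computed $q(\zz^n)$ for every $n$. For $k\ge1$ and
$r\ne3,4,5,6$ they proved
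$$q(G)-\ell(G)\le\min\{|n-1|+\epsilon_{r-1},\ k+\epsilon_r\},$$
where $\epsilon_r\in\{0,1\}$ is the parity of $C(r,2)$. This is exact in some
cases, for instance when $n=1$ and $C(k,2)$ is even, but the gap is unbounded as
$n$ and $k$ grow. Teichner showed that $q(G)=2$ for finite abelian $G$ with
$k\le3$; this and more recent bounds for finite groups are discussed by Adem and
Hambleton~\cite{ah}. A current list of known values is given by Miller
Eismeier~\cite{me}, who also shows that for some groups the smooth and
topological minima differ. Our main result settles the abelian case.

\begin{theorem}\label{mainthm}
Let $G$ be a finitely generated abelian group. If $r=3$, or if $(r,k)$ is
$(1,1)$, $(2,2)$ or $(4,1)$, then $q(G)=2$. If $r=5$ and $k\le4$, then $q(G)=6$.
In all other cases
$$q(G)=\begin{cases}
\ell(G)+1, & \mbox{if $\ell(G)$ is odd and $d_1$ is even;}\\
\ell(G), & \mbox{otherwise.}
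\end{cases}$$
The minimum is attained by a smooth manifold, and it is also the minimum over
topological manifolds and over oriented Poincar\'e complexes.
\end{theorem}

The case $k=0$ is the main theorem of~\cite{kl}. At the other extreme,
$q((\zz/p)^k)=(k^2-3k+4)/2$ for every odd prime $p$ and every $k\ge3$, while for
$p=2$ this number must be rounded up to an even integer. The constructions
of~\cite{kl} all have signature zero and hence even Euler characteristic. The odd
values in Theorem~\ref{mainthm} need an operation of a different kind, which is
described in Section~\ref{oddsec}.

We also treat Kotschick's invariant $p(G)$, the least value of $\chi-\sigma$,
where $\sigma$ is the signature~\cite{ko}. The 2003 preprint of~\cite{kl} ends
with the conjecture that $p(\zz^n)=2-2n+C(n,2)$. Its authors later disproved
this, showing that $p(\zz^n)\le 13n^2/28$ for infinitely many $n$~\cite{kl2}. The
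true growth is linear.

\begin{theorem}\label{sigthm}
Let $G$ be a finitely generated abelian group with first Betti number $n\ge3$,
and define $p(G)$ using topological manifolds. Then
$$2n-12\log_2n-12\ \le\ p(G)\ \le\ 2n-4 .$$
If $n-1$ is a power of $2$, then $p(G)=2n-4$.
\end{theorem}

\section{Notation and basic results}

Let $\pi_1(M)=G$ and let $p$ be a prime dividing $d_1$. By duality
$H^2(M;\zz/p)$ has dimension
$$h(M)=\chi(M)-2+2r .$$
Let $h(G)=q(G)-2+2r$ be the minimum of $h(M)$. Put $\epsilon(G)=1$ if $d_1$ is
even and $C(r,2)+k$ is odd, and $\epsilon(G)=0$ otherwise. The formula to be
proved takes the following form.

\vskip.1in
\noindent{\bf Theorem~\ref{mainthm}.} {\em $h(G)=C(r,2)+k+\epsilon(G)$, except
that $h(G)=2,4,8$ for $(r,k)=(1,1),(2,2),(4,1)$ respectively, $h(G)=6$ for $r=3$,
and $h(G)=14$ for $r=5$, $k\le4$.}
\vskip.1in

The constructions for Theorem~\ref{mainthm} are smooth. Surfaces in a 4--manifold
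are closed, connected, orientable and embedded, and the {\em square} of a surface
is its normal Euler number. A torus {\em carries} $(a,b)$ if, for some path to
the base point, a basis of its fundamental group maps to $a,b$. Arcs and circles
are put in general position. Thus a surface which takes no part in an operation
survives it, keeps its square, and carries the images of the same elements.

Surgery on a circle kills its class in $\pi_1$ and raises $\chi$ by 2. We will
often surger a surface at the same time.

\begin{lemma}\label{compress}
Let $\gamma$ be a nonseparating simple closed curve on a surface $F\subset X$.
For a suitable framing, the result of surgery on $X$ along $\gamma$ contains the
surface obtained by compressing $F$ along $\gamma$, and its square equals that of
$F$.
\end{lemma}

\begin{proof}
Take a framing whose first vector is tangent to $F$. The surgery replaces the
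pair $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. A normal
field to $F$ which is constant and nonzero on $S^1\times D^1$ extends without
zeros over the two new discs.
\end{proof}

\begin{lemma}\label{match}
Let $F,F'\subset X$ be disjoint surfaces of genus $g$, joined by paths to the
base point, and let $f\co F\to F'$ be a based diffeomorphism. There are $2g$
surgeries on circles which impose the relations $\gamma=f(\gamma)$, for
$\gamma\in\pi_1(F)$, and produce a sphere whose square is the sum of the squares
of $F$ and $F'$. The sphere agrees with $F\cup F'$ outside a neighborhood of a
1--complex, which can be chosen to miss a given finite set.
\end{lemma}

\begin{proof}
Remove a disc from $F$ and its image from $F'$, and join the two boundaries by a
tube following the base paths. The core of the tube has a 3--dimensional normal
bundle, so the tube can be chosen to identify the boundaries by $f$. We obtain
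the double of the punctured surface $F$, with square the sum of the two squares.
Choose $2g$ disjoint arcs cutting the punctured $F$ into a disc. Their doubles
are disjoint curves with connected complement, and they represent
$\gamma_if(\gamma_i)^{-1}$ for a set of generators $\gamma_i$. Apply
Lemma~\ref{compress} to each of them.
\end{proof}

We call this {\em matching} $F$ with $F'$. Spheres will be removed in three
standard ways, none of which changes $\pi_1$.
\begin{itemize}
\item[(R1)] A sphere of square $-1$ is blown down. This lowers $\chi$ by 1.
\item[(R2)] Two spheres of square zero meeting transversally in one point
determine a summand $S^2\times S^2$, which is deleted. This lowers $\chi$ by 2.
\item[(R3)] A sphere of square zero whose meridian is null-homotopic in its
complement is surgered. This lowers $\chi$ by 2.
\end{itemize}

\section{Bounds on $h(G)$}

In this section $M$ is any oriented 4--dimensional Poincar\'e complex with group
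$G$. Coefficients are in $\zz/p$, where $p$ divides $d_1$, and we take $p=2$ when
$d_1$ is even. The arguments extend those given for $\zz^n$ in~\cite{kl}.

The space $H^1(G)=H^1(M)$ has a basis $x_1,\dots,x_r$ corresponding to the cyclic
factors. The space $H^2(G)$ injects into $H^2(M)$. It has a basis consisting of
the $x_ix_j$ with $i<j$, and of classes $y_1,\dots,y_k$ which are reductions of
integral torsion classes. We have $x_i^2=0$ if $p$ is odd or $i>k$, and otherwise
$x_i^2$ is $0$ or $y_i$. Let $U$ be the span of the $x_i$ with $i>k$. Its
elements are reductions of integral classes. Since $H^4(M;\zz)$ is torsion free,
\begin{equation}\label{vanish}
y_iy_j=0\quad\mbox{and}\quad y_iuu'=0\quad\mbox{in $H^4(M)$, for all $u,u'\in U$.}
\end{equation}

\begin{theorem}\label{parity}
$h(M)\ge C(r,2)+k+\epsilon(G)$.
\end{theorem}

\begin{proof}
The dimension of $H^2(G)$ is $C(r,2)+k$. If $p=2$, then by~(\ref{vanish}) each
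basis element has square zero, so the intersection form is alternating on
$H^2(G)$. If $H^2(G)=H^2(M)$ the form is also nonsingular, and the dimension is
even.
\end{proof}

\begin{theorem}\label{except}
In the exceptional cases of Theorem~\ref{mainthm}, $h(M)$ is at least the stated
value.
\end{theorem}

\begin{proof}
For $(r,k)=(1,1)$ or $(2,2)$ the group is finite, so $\chi(M)\ge2$. In the other
cases we use the fact that an isotropic subspace of dimension $m$ forces
$h(M)\ge2m$. For $(r,k)=(4,1)$, the span of $\Lambda^2U$ and $y_1$ is isotropic
of dimension 4.

Let $r=3$ or $5$, and suppose first that $p$ is odd or $k\le1$.
By~(\ref{vanish}) a product $(x_ix_j)(x_lx_m)$ of basis elements vanishes if an
index is repeated. Identifying the span of the $x_ix_j$ with $\Lambda^2H^1$, the
form is therefore $(v,v')\mapsto\omega(v\wedge v')$ for a linear function
$\omega$ on $\Lambda^4H^1$. If $r=3$ it vanishes, so $h(M)\ge6$. If $r=5$, there
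is a basis $z_1,\dots,z_5$ of $H^1$ for which $\omega$ is a multiple of the
exterior product with $z_1$. The seven elements $z_i\wedge z_j$ with $i\le2$ and
$i<j$ span an isotropic subspace, so $h(M)\ge14$.

If $p=2$ and $k\ge2$, Theorem~\ref{parity} gives the bound except when $r=5$ and
$k=2$. In that case let $\nu=x_3x_4x_5$. If $x_1\nu=x_2\nu=0$, then $\Lambda^2U$
is orthogonal to every basis element of $H^2(G)$ other than $x_1x_2$. The form on
the 12--dimensional space $H^2(G)$ then has a radical of dimension at least 2,
and $h(M)\ge14$.

Otherwise the span of $x_1,x_2$ has a basis $x,x'$ with $x\nu=0$ and
$x'\nu\ne0$. There is then a $u_0\in U$ with $x'u_0uu'=xx'uu'$ for all
$u,u'\in U$. By~(\ref{vanish}), $\Lambda^2U+xU$ is isotropic of dimension 6. The
class $w=x'(x'+x+u_0)$ lies outside this subspace, has square zero, and is
orthogonal to $\Lambda^2U$. Moreover, for $u\in U$,
$$w\cdot xu=Sq^1(xx'u)+xx'u_0u=0+x'u_0u_0u=0,$$
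since $Sq^1\co H^3(M)\to H^4(M)$ vanishes. Hence there is an isotropic subspace
of dimension 7.
\end{proof}

\section{Algebraic and geometric reductions}

The {\em cost} of an operation is the amount by which it raises the Euler
characteristic.

\begin{definition}
Let $N$ be a closed oriented 4--manifold and let $g_1,\dots,g_s$ generate
$\pi_1(N)$. To {\em attach the block $N$} to $X$ along
$w_1,\dots,w_s\in\pi_1(X)$, form $X\cs N$ and surger circles representing the
elements $g_iw_i^{-1}$.
\end{definition}

This costs $\chi(N)+2s-2$, and it imposes on the $w_i$ exactly the relations
satisfied by the $g_i$. For $N=T^4$ it is the 4--reduction of~\cite{kl}. We use
the following blocks, where $d\ge0$.

\begin{itemize}
\item $L_d[w_1,w_2]$ is $L(d)\times S^1$, where $L(d)$ is a lens space with group
$\zz/d$ and $L(0)=S^1\times S^2$. It costs 2 and imposes $w_1^d=[w_1,w_2]=1$.
\item $N_d[w_1,w_2,w_3,w_4]$ is the product of $S^1$ with the circle bundle of
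Euler number $d$ over $T^2$. It costs 6, makes $w_1$ and $w_2$ commute with all
the $w_i$, and imposes $[w_3,w_4]=w_1^d$.
\item $Q[w_1,w_2,w_3,w_4]$ is $T^4$. It costs 6 and makes the $w_i$ commute.
\item The product of $T^2$ with a surface of genus three has eight generators and
costs 14.
\end{itemize}
Each of the first three blocks contains a product torus of square zero carrying
$(w_1,w_2)$. The block $Q$ can also supply torsion relations, two at a time.

\begin{lemma}\label{twist}
Let $m_1,\dots,m_4\ge0$. At an extra cost of $2$, the block $Q[w_1,w_2,w_3,w_4]$
can be modified so that it also imposes $w_1^{m_1}=w_2^{m_2}=1$. Independently,
and also at cost $2$, it can be made to impose $w_3^{m_3}=w_4^{m_4}=1$. The torus
carrying $(w_1,w_2)$ survives.
\end{lemma}

\begin{proof}
Let $T_{ij}\subset T^4$ be generic translates of the six coordinate tori. Two of
them meet only if their indices are complementary, and then they meet once. Take
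the connected sum with $L(m_1)\times S^1$ and $L(m_2)\times S^1$, and match the
tori in these summands with $T_{13}$ and $T_{24}$. The two resulting spheres are
removed by (R2). The Euler characteristic changes by $-4+8-2=2$. For the second
pair of relations use $T_{32}$ and $T_{41}$. The torus $T_{12}$ is not involved.
\end{proof}

The next operation is a variant of the fiber sum along tori. We call it a
{\em join}.

\begin{theorem}\label{join}
Suppose $X$ contains disjoint tori of square zero carrying $(w_1,w_2)$ and
$(w_3,w_4)$.
\begin{enumerate}
\item[(a)] At cost $4$ one can impose the relations $[w_i,w_j]=1$, $i<j$.
\item[(b)] If $d$ is odd, then at cost $5$ one can impose these relations
together with $(w_2w_4)^d=1$.
\end{enumerate}
In each case no other relations are imposed, and parallel copies of the two tori
survive.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
In $X\cs T^4$ match the two tori with $T_{12}$ and $T_{34}$, and apply (R2). The
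cost is $-2+8-2=4$.
\end{proof}

Part (b) is proved in the next section. To check that a group is abelian we use
the following rule. Suppose $w$ and $w'$ commute, each is a product of distinct
generators, and every letter of $w$ is known to commute with every letter of $w'$
apart from a single pair $x,x'$. Then $x$ commutes with $w'$, because
centralizers are subgroups, and for the same reason $x$ commutes with $x'$.

\begin{lemma}\label{tuples}
Let $a_1,\dots,a_m$ commute with one another, and likewise $b_1,\dots,b_4$. Every
$a_i$ commutes with every $b_j$ after attaching the following blocks.
\begin{enumerate}
\item[(a)] For $m=3$:
$$Q[a_1,b_1,a_2b_2,a_3b_3],\qquad Q[a_2,a_1b_3,a_3b_2,b_4].$$
\item[(b)] For $m=4$, provided $a_1,a_2$ already commute with $b_1,b_2$:
$$Q[a_3,b_3,a_2a_4b_4,a_1b_2],\qquad Q[a_4,b_4,a_2a_3b_3,a_1b_1].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $ij$ for the relation $[a_i,b_j]=1$.

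Part (a) is taken from~\cite{kl}. The first block gives 11, 12, 13, 21, 31, and
the second gives 23, 22, 24, 14, 34. Then $[a_2b_2,a_3b_3]=1$ gives 32 and
$[a_1b_3,a_3b_2]=1$ gives 33.

In (b), the first block gives 33, 34, 32, 13, and the second gives 44, 43, 41,
14. Now $[b_3,a_2a_4b_4]=1$ gives 23 and $[b_4,a_2a_3b_3]=1$ gives 24. Finally
$[a_2a_4b_4,a_1b_2]=1$ gives 42 and $[a_2a_3b_3,a_1b_1]=1$ gives 31.
\end{proof}

\section{Reductions of odd cost}\label{oddsec}

Let $E=\cc/\zz[i]$ and $\tau=i/2$, and let $A$ be the quotient of $E\times E$ by
the translation $(\tau,\tau)$. The lattice $\Lambda=\pi_1(A)$ is generated by
$$e_1=(1,0),\quad e_2=(i,0),\quad e_3=(0,1),\quad e_4=(0,i),\quad
\eta=\tfrac12(e_2+e_4),$$
and has basis $e_1,e_3,e_4,\eta$. Let $T_1,T_2,T_0\subset A$ be the images of
$E\times0$, $0\times E$ and the diagonal. They carry $(e_1,e_2)$, $(e_3,e_4)$ and
$(\eta,e_1+e_3)$ respectively. All three pass through the origin $O$, with
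distinct tangents. The only other intersection is the point $P\in T_1\cap T_2$
covered by $(\tau,0)$ and $(0,\tau)$.

Let $Z$ be the blowup of $A$ at $O$, so that $\chi(Z)=1$, and keep the names
$T_i$ for the proper transforms. Each has square $-1$, the torus $T_0$ misses the
other two, and $T_1\cap T_2=\{P\}$. Smoothing the point $P$ turns $T_1\cup T_2$
into a surface $\Sigma$ of genus two and square zero. A surface of this kind was
used by Akhmedov and Park~\cite{ap} to build exotic 4--manifolds of odd
signature. What we need is that its meridian dies as soon as $\eta$ has odd
order.

\begin{lemma}\label{meridian}
Let $V=Z-(T_1\cup T_2)$, and let $\bar\eta$ be a loop in $T_0$ representing
$\eta$. Suppose that a homomorphism $\phi\co\pi_1(V)\to\Gamma$ sends $\bar\eta$
to an element of odd order, and takes the same value on the positive meridians of
$T_1$ and $T_2$ in a small ball about $P$. Then $\phi$ kills these meridians.
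\end{lemma}

\begin{proof}
The open set $V_0=A-(T_1\cup T_2)$ is the complement in $V$ of the exceptional
curve, so $\pi_1(V_0)\to\pi_1(V)$ is onto. It is doubly covered by
$E^*\times E^*$, where $E^*=E-\{0,\tau\}$. Write
$$\pi_1(E^*)=\langle a,b,m,m'\mid[a,b]=mm'\rangle,$$
with $m$ and $m'$ positive loops about $0$ and $\tau$. Let $\Phi_1$ and $\Phi_2$
be the images in $\Gamma$ of the groups of the two factors, and use subscripts 1
and 2 for the images of their generators. These two subgroups commute with each
other.

Near $O$ the product of the two meridians is a Hopf circle, which bounds a disc
in $V$ normal to the exceptional curve. The two points above $O$ therefore give
$m_1m_2=1$ and $m_1'm_2'=1$. The two points above $P$ give $m_1=m_2'$ and
$m_1'=m_2$. Thus all four meridians lie in $\Phi_1\cap\Phi_2$, which is central
in $\Phi_1\Phi_2$, and $[a_j,b_j]=m_jm_j'=1$ for $j=1,2$. Hence $\Phi_1\Phi_2$ is
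abelian.

We may take $\bar\eta$ in $V_0$. It does not lift to the double cover, so the
image of $\phi$ is generated by $\Phi_1\Phi_2$ and $\phi(\bar\eta)$, and
$\phi(\bar\eta)^2\in\Phi_1\Phi_2$. An element of odd order is a power of its
square, so the image of $\phi$ is the abelian group $\Phi_1\Phi_2$. Finally, a
generic translate of the subtorus of $A$ spanned by $e_1$ and $\eta$ misses $T_1$
and meets $T_2$ once. The meridian of $T_2$ is therefore null-homologous in
$V_0$, and $\phi$ kills it.
\end{proof}

In the two applications $\Gamma$ is the group of the complement of a sphere. That
complement contains the exterior of $T_1\cup T_2$ in $Z$, less a neighborhood of
a 1--complex. Removing such a neighborhood does not affect $\pi_1$, so inclusion
defines $\phi$.

\begin{proof}[Proof of Theorem~\ref{join}{\rm(b)}]
Form $X\cs Z\cs(L(d)\times S^1)$, which has Euler characteristic $\chi(X)-3$.
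Match $T_0$ with the torus in the last summand, so that $\eta$ is identified with
the generator of order $d$. Match $T_1$ and $T_2$ with the two given tori, so
that $e_i=w_i$. The result $X_1$ has Euler characteristic $\chi(X)+9$. Since $d$
is odd, $\Lambda/d\eta$ is generated by the $e_i$ and equals
$\zz^4/d(e_2+e_4)$. Thus $\pi_1(X_1)$ is the required group.

The matchings produce spheres $S_0,S_1,S_2$ of square $-1$, which are disjoint
except that $S_1$ and $S_2$ meet positively at $P$. Blow down $S_0$ and $S_1$.
Then $S_2$ becomes a sphere $S$ of square zero, whose complement has group
$\Gamma=\pi_1(X_1-(S_1\cup S_2))$.

The relation $\bar\eta^d=1$ holds in $\Gamma$, because the matching of $T_0$ took
place away from $S_1\cup S_2$. The blowdown identifies a neighborhood of $S_1$,
with $S_1\cup S_2$ removed, with the complement of a complex line in $\cc^2$. In
coordinates at $P$ the blowdown is $(u,v)\mapsto(u,uv)$, so both positive
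meridians go to the positive meridian of this line. Lemma~\ref{meridian} now
shows that the meridian of $S$ is trivial in $\Gamma$, and we can apply (R3). The
total cost is $9-2-2=5$.
\end{proof}

One family of groups needs a separate application of the lemma.

\begin{theorem}\label{five}
If $r=k=5$ and $d_1$ is odd, then $G$ is the group of a smooth closed oriented
4--manifold with $\chi=7$.
\end{theorem}

\begin{proof}
Let $Y$ be the connected sum of the manifolds $L(d_i)\times S^1$ for $i=2,3,4$,
so that $\chi(Y)=-4$. Call the generators of the three summands $(c_1,s_1)$,
$(c_2,s_2)$ and $(t,s_3)$, with $c_1^{d_2}=c_2^{d_3}=t^{d_4}=1$. Tubing the three
tori together gives a surface $F'$ of genus three and square zero with these
standard generators. View $F'$ as the polygon with boundary word
$$c_1s_1c_1^{-1}s_1^{-1}\,c_2s_2c_2^{-1}s_2^{-1}\,ts_3t^{-1}s_3^{-1}.$$
Draw disjoint chords between the midpoints of the sides $s_1^{-1}$ and $s_2$, of
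$s_2^{-1}$ and $t$, and of $t^{-1}$ and $s_1$. They form a simple closed curve
$\gamma$ which crosses each of $s_1,s_2,t$ once and misses the other generators.

Apply Lemma~\ref{compress} to $\gamma$. We obtain $Y'$, with $\chi(Y')=-2$,
containing a surface $F$ of genus two and square zero. Let $B$ be the image of
$\pi_1(F)$ in $\pi_1(Y')$. Then $\pi_1(Y')$ is generated by $B$ and $t$. The
crossings with $\gamma$ show that $c_1,c_2\in B$ and $s_1,s_2\in Bt^{\pm1}B$. In
homology,
$$H_1(Y')=(H_1(F)\oplus\zz t)/(d_2c_1,\ d_3c_2,\ d_4t).$$
The classes $c_1,c_2\in H_1(F)$ have intersection number zero and have dual
classes $s_1\pm t$ and $s_2\pm t$. There is therefore a diffeomorphism
$F\to\Sigma$ taking them to $e_1,e_3\in H_1(\Sigma)\subset\Lambda$.

Use it to match $F$ with $\Sigma$ in $Y'\cs Z$. The result has $\chi=-3+8=5$ and
contains a sphere $S$ of square zero. Its group is generated by $\Lambda$ and
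$t$, with $B$ contained in the image of $\Lambda$, $c_1=e_1$ and $c_2=e_3$. Since
$[c_j,s_j]=1$ and $s_j\in Bt^{\pm1}B$, the element $t$ commutes with $e_1$ and
$e_3$. Attach $L_{d_1}[\eta,t]$ and $L_{d_5}[e_4,t]$ away from $S$, using
$\bar\eta$ to represent $\eta$. Now $\chi=9$ and the group is abelian, so it is
$$(\Lambda\oplus\zz t)/(d_1\eta,\ d_2e_1,\ d_3e_3,\ d_4t,\ d_5e_4)\cong G .$$

In the complement of $S$ we have $\bar\eta^{d_1}=1$. The two meridians at $P$
also agree there, because the complement of the smoothed node in a ball has group
$\zz$. By Lemma~\ref{meridian} we may apply (R3), which gives $\chi=7$.
\end{proof}

\section{Basic realizing examples}\label{basicsec}

Unless stated otherwise we start from the connected sum of $r$ copies of
$S^1\times S^3$, whose group is free and whose Euler characteristic is $2-2r$.
Then $h(M)$ is the total cost. Once the group is known to be abelian, it is found
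by abelianizing the relations. We first realize the values of
Theorem~\ref{mainthm} for $r\le5$. Recall that $d_i=0$ for $i>k$.

\begin{itemize}
\item $r\le2$: Use $S^4$, $S^1\times S^3$ and $L(d_1)\times S^1$. For the
nontrivial finite groups, do one more surgery on the second or third of these.

\item $r=3$: Attach $L_{d_1}[g_1,g_2]$, $L_{d_2}[g_2,g_3]$ and
$L_{d_3}[g_3,g_1]$, at cost 6. For $k=3$ this is Teichner's result.

\item $r=4$: Lemma~\ref{twist} gives the costs $6,8,8,10,10$ for $k=0,1,2,3,4$.
If $k=3$ and $d_1$ is odd, instead attach $L_{d_2}[g_1,g_2]$ and
$L_{d_3}[g_3,g_4]$ and apply Theorem~\ref{join}(b) with $d=d_1$. This costs 9.

\item $r=5$: Attach $Q[g_1,g_2,g_3,g_4]$ and the four blocks $L_{d_i}[g_i,g_5]$,
$i\le4$. The cost is 14, which settles $k\le4$. For $k=5$ one more surgery gives
16, and if $d_1$ is odd Theorem~\ref{five} gives 15.
\end{itemize}

For larger $r$ it is convenient to drop the conditions on the $d_i$. Call a list
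of integers $d_1,\dots,d_k\ge0$, with $0\le k\le r$, {\em admissible for $r$} if
either $C(r,2)+k$ is even, or $k\ge1$ and $d_1$ is odd. Call $r$ {\em realizable}
if for every admissible list there is a smooth closed oriented $M$ such that
$$\pi_1(M)\cong\zz/d_1\oplus\cdots\oplus\zz/d_k\oplus\zz^{r-k},\qquad
\chi(M)=2-2r+C(r,2)+k,$$
and such that, for some generators $g_1,\dots,g_r$ of $\pi_1(M)$, the pairs
$(g_1,g_2)$ and $(g_3,g_4)$ are carried by disjoint tori of square zero.

We show that $6,7,8,9$ are realizable. Each construction below begins with two
blocks containing tori that carry $(a_1,a_2)$ and $(b_1,b_2)$, and joins these
tori by Theorem~\ref{join}(a). Their parallel copies are the tori required by the
definition. In each case we also list some pairs of elements on which
Lemma~\ref{twist} can impose torsion relations.

\begin{itemize}
\item $r=6$: The generators are $a_1,a_2,b_1,b_2,s,t$. Attach $Q[a_1,a_2,s,t]$
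and $N_d[b_1,b_2,s,t]$, and join. The cost is 16. All generators commute, and
$b_1^d=[s,t]=1$. The pairs are $\{a_1,a_2\}$, $\{s,t\}$.

\item $r=7$: The generators are $a_1,a_2,a_3,b_1,b_2,b_3,t$. Attach
$Q[a_1,a_2,a_3,t]$ and $Q[b_1,b_2,b_3,t]$, join, and attach
$N_d[a_3,b_3,a_1b_1,a_2b_2]$. The cost is 22. In the notation of
Lemma~\ref{tuples}, the last block gives 33, 31, 32, 13, 23, and also
$a_3^d=[a_1b_1,a_2b_2]=1$. The pairs are $\{a_1,a_2\}$, $\{b_3,t\}$,
$\{b_1,b_2\}$.

\item $r=8$: The generators are $a_1,\dots,a_4,b_1,\dots,b_4$. Attach
$Q[a_1,a_2,a_3,a_4]$ and $Q[b_1,b_2,b_3,b_4]$, join, and apply
Lemma~\ref{tuples}(b). The cost is 28. The pairs are $\{a_1,a_2\}$,
$\{a_3,a_4\}$, $\{b_3,b_4\}$, $\{b_1,b_2\}$.

\item $r=9$: Take the seven generators used for $r=7$ and two more, $u$ and $v$.
Attach $Q[a_1,a_2,a_3,t]$ and $Q[b_1,b_2,b_3,t]$, and join. Next attach the
product of $T^2$ with a surface of genus three, identifying the generators of
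$T^2$ with $u,v$ and the surface relation with
$$[a_3,b_1][a_1,a_2][b_2,b_3]=1 .$$
This gives 31, and makes $u,v$ commute with each other and with all $a_i$ and
$b_j$. Six commutators remain:
$$[a_3,b_3],\quad [u,t],\quad [a_3,b_2],\quad [b_3,a_1],\quad [b_3,a_2],\quad
[t,v].$$
They follow, in this order, from the six relations of
$$Q[a_3u,\ b_3,\ a_1b_1t,\ a_2b_2v].$$
The cost is $6+6+4+14+6=36$. The pairs are $\{a_1,a_2\}$, $\{a_3,t\}$,
$\{a_3u,b_3\}$, $\{a_1b_1t,a_2b_2v\}$.
\end{itemize}

Each construction costs $C(r,2)+\epsilon_r$ and gives an abelian group with
$\epsilon_r$ torsion relations. Now take an admissible list. If $C(r,2)+k$ is
even, apply Lemma~\ref{twist} to the first $(k-\epsilon_r)/2$ pairs. If it is
odd, make the join by Theorem~\ref{join}(b), imposing $(a_2b_2)^{d_1}=1$, and
apply Lemma~\ref{twist} to the first $(k-\epsilon_r-1)/2$ pairs. In this second
case the pair $\{b_1,b_2\}$ is never reached.

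In both cases the cost is $C(r,2)+k$ and there are $k$ torsion relations. Their
exponents are arbitrary, apart from the odd one. By inspection the $k$ elements
on which they are imposed are part of a basis of $\zz^r$. So the group is the
required one, and $6,7,8,9$ are realizable.

\section{Constructing more examples: the proof of Theorem~\ref{mainthm}}

\begin{theorem}\label{step}
If $r\ge6$ is realizable, so is $r+4$.
\end{theorem}

\begin{proof}
Let $d_1,\dots,d_k$ be admissible for $r+4$, and let $j\in\{0,2,4\}$ be least
with $k-j\le r$. Since $C(r+4,2)=C(r,2)+4r+6$, the list $d_1,\dots,d_{k-j}$ is
admissible for $r$. Let $M$ realize it, with generators $g_1,\dots,g_r$.
Lemma~\ref{twist} provides a closed manifold $Q$ with $\chi(Q)=j$, whose group is
abelian on generators $b_1,\dots,b_4$ with the remaining $j$ torsion relations.
It contains a torus of square zero carrying $(b_1,b_2)$. We must make the $g_i$
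commute with $b_1,\dots,b_4$ in $M\cs Q$.

As $r\ge6$, the $g_i$ can be divided into triples and at most two quadruples. We
arrange that each quadruple begins with $(g_1,g_2)$ or $(g_3,g_4)$. For a triple
apply Lemma~\ref{tuples}(a), at cost 12. For a quadruple, join its torus to the
torus in $Q$ and then apply Lemma~\ref{tuples}(b), at cost 16. All the relations
imposed are commutators, so the resulting group is $\pi_1(M)\times\pi_1(Q)$. The
tori of $M$ survive, and the Euler characteristic is
$$\chi(M)+j-2+4r=2-2(r+4)+C(r+4,2)+k .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The lower bounds are Theorems~\ref{parity} and~\ref{except}, and for $r\le5$ they
were attained in Section~\ref{basicsec}. Every $r\ge6$ is realizable, by
Section~\ref{basicsec} and Theorem~\ref{step}. If $\epsilon(G)=0$, the invariant
factors of $G$ form an admissible list and we are done. If $\epsilon(G)=1$ and
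$k=0$, realize the list whose only entry is $0$. If $\epsilon(G)=1$ and $k\ge1$,
realize $d_1,\dots,d_{k-1}$ and surger $d_k$ times a free generator. In these
last two cases $h=C(r,2)+k+1$.
\end{proof}

\section{Signatures: the proof of Theorem~\ref{sigthm}}

Manifolds are now topological and $n\ge3$. Let $b^+(M)$ be the number of positive
eigenvalues of the intersection form. Since $\chi+\sigma=2-2n+2b^+$ and
orientations can be reversed,
$$p(G)=2-2n+2\min b^+(M).$$

\subsection*{The lower bound}
We use the classical link between nonsingular bilinear maps and immersions. Write
$H^2(M;\rr)$ as an orthogonal sum $H^+\oplus H^-$ of definite subspaces. If
$x,y\in H^1(M;\rr)=\rr^n$ are independent, then $xy\ne0$ and $(xy)^2=0$, so the
component $(xy)^+$ is nonzero. A tangent vector to $\rr P^{n-1}$ is a pair
$\pm(x,y)$ with $|x|=1$ and $y\perp x$. Hence $(x,y)\mapsto(xy)^+$ embeds the
tangent bundle of $\rr P^{n-1}$ in the trivial bundle of rank $b^+$. In
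particular $p(G)\ge0$.

If $n-1$ is a power of 2, the dual Stiefel--Whitney class
$\bar w_{n-2}(\rr P^{n-1})$ is nonzero. So $b^+\ge(n-1)+(n-2)$, and
$p(G)\ge2n-4$.

In general, Hirsch's theorem~\cite{hi} converts this bundle map into an immersion
of $\rr P^{n-1}$ in $\rr^{b^++1}$. Davis~\cite{da} proved that
$\rr P^{2(m+\delta-1)}$ does not immerse in $\rr^{4m-2\delta}$, where $\delta$ is
the number of ones in the binary expansion of $m$. Take
$m=\lfloor(n-1)/2-\log_2n\rfloor$. If $m\ge1$, then $\delta\le\log_2n$, and we
get $b^++1>4m-2\delta\ge2n-6\log_2n-6$. This is the stated lower bound. If $m<1$,
the stated bound is negative.

\subsection*{The upper bound}
We first choose a fundamental class. The subspace in the next lemma was suggested
by Johnston's construction of large subspaces with non-positive partial
transpose~\cite{jo}.

\begin{lemma}\label{fourform}
There is an $\alpha\in H_4(G)$ for which the form
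$w\mapsto\langle w^2,\alpha\rangle$ is negative definite on a subspace
$W\subset H^2(G;\rr)$ of codimension $2n-3$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be a basis of the summand $\zz^n$, with dual basis
$x_1,\dots,x_n$ of $H^1(G;\rr)$. Let $W$ consist of the classes
$w=\sum_{i<j}c_{ij}x_ix_j$ with $\sum_{i+j=s}c_{ij}=0$ for each $s=3,\dots,2n-1$.
Let $W_s\subset W$ be the subspace on which $c_{ij}=0$ whenever $i+j<s$. Put
$$\alpha_s=\sum e_i\wedge e_m\wedge e_j\wedge e_l\ \in\ \Lambda^4\zz^n\subset H_4(G),$$
the sum being over $i<j<l<m$ with $i+m=j+l=s$. For $w\in W_s$ we have
$c_{ij}=c_{il}=0$ in each term, so
$$\langle w^2,\alpha_s\rangle=2\sum c_{im}c_{jl}=-\sum_{i+j=s}c_{ij}^2 .$$
Thus $\alpha_s$ is negative semidefinite on $W_s$, and its null space there is
$W_{s+1}$. If $\alpha$ is negative definite on $W_{s+1}$, then $\alpha+N\alpha_s$
is negative definite on $W_s$ for large integers $N$. Descend from $W_{2n}=0$ to
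$W_3=W$.
\end{proof}

There is a smooth $M$ with group $G$ whose fundamental class maps to
$\alpha$~\cite[Section 2]{kl2}. We will lower $b^+$ until it is at most $2n-3$.
Let $\lambda$ be the $\zz G$--valued intersection form on $\pi_2(M)$. Regard
elements of $\zz G$ as functions on the compact $n$--manifold
$\widehat G=\operatorname{Hom}(G,U(1))$.

By the index theorem, the signature of a smooth $M$ with coefficients in any
$\rho\in\widehat G$ equals $\sigma(M)$. This equality persists when simply
connected summands are added or removed, so it holds for every manifold below.

\begin{lemma}\label{positive}
If $M$ represents $\alpha$ and $b^+(M)>2n-3$, then there is a $z\in\pi_2(M)$ such
that $\lambda(z,z)$ is strictly positive on $\widehat G$.
\end{lemma}

\begin{proof}
Since $\zz G$ is Noetherian, $\pi_2(M)$ has finitely many generators
$z_1,\dots,z_N$. Evaluating the matrix $(\lambda(z_i,z_j))$ at $\rho$ gives a
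Hermitian form $A_\rho$ on $\cc^N$, and $A_{\bar\rho}$ is its complex conjugate.

For $\rho=1$, the $z_i$ span the orthogonal complement of $H^2(G;\rr)$ in
$H^2(M;\rr)$. This complement has codimension $2n-3$ in $W^\perp$. As $W$ is
negative definite, $W^\perp$ contains a positive definite subspace of dimension
$b^+$. So $A_1$ has a positive vector.

For $\rho\ne1$ we have $H_*(G;\cc_\rho)=0$. Hence $H_*(M;\cc_\rho)$ is
concentrated in degree 2, where it is spanned by the $z_i$. It follows that
$A_\rho$ has rank $\chi(M)$, and that the number of its positive eigenvalues is
$$m=(\chi+\sigma)/2=b^+-n+1\ge n-1 .$$
Over $\widehat G-\{1\}$ the cones of positive vectors therefore form a fiber
bundle, with fiber homotopy equivalent to $S^{2m-1}$.

We construct a continuous $v\co\widehat G\to\cc^N$ such that $v(\rho)$ is
positive for $A_\rho$ and $v(\bar\rho)=\overline{v(\rho)}$. Conjugation has
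finitely many fixed points in $\widehat G$. On a small invariant ball about each
of them, let $v$ be a constant real positive vector. Outside these balls
conjugation acts freely, and the bundle of cones descends to the quotient, an
$n$--manifold with boundary. The fiber is $(2m-2)$--connected, and
$2m-2\ge2n-4\ge n-1$. So the section on the boundary extends.

Approximate the coordinates of $v$ uniformly by trigonometric polynomials. By the
symmetry of $v$ these can be taken in $\rr G$, and hence in $\qq G$. Clearing
denominators gives $v_i\in\zz G$, and we set $z=\sum v_iz_i$.
\end{proof}

The next lemma is an integral version of the known fact that a strictly positive
trigonometric polynomial is a sum of Hermitian squares~\cite{dr}.

\begin{lemma}\label{squares}
If $f\in\zz G$ is strictly positive on $\widehat G$, then
$N^2f=1+\sum_ju_j\bar u_j$ for some integer $N$ and finitely many $u_j\in\zz G$.
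\end{lemma}

\begin{proof}
Choose a rational $\delta$ with $0<\delta<\min f$. The function $\sqrt{f-\delta}$
is smooth, real and invariant under conjugation, so its Fourier coefficients are
real and absolutely summable. There is therefore a $u\in\qq G$ for which the
coefficients of $f-\delta-u\bar u$ have $\ell^1$--norm less than $\delta$. Write
$f-u\bar u=\sum c_gg$. Then $c_g=c_{g^{-1}}$ and $c=c_1-\sum_{g\ne1}|c_g|>0$, and
$$f=c+u\bar u+\sum_{g\ne1}\tfrac12|c_g|(1\pm g)(1\pm g^{-1}),$$
where the sign is that of $c_g$. Choose $N$ so that $Nu$, $N^2c$ and all
$N^2|c_g|/2$ are integral. Multiply by $N^2$, and write each positive integer
coefficient as a sum of ones.
\end{proof}

Suppose now that $b^+(M)>2n-3$. Take $z$ from Lemma~\ref{positive} and write
$N^2\lambda(z,z)=1+\sum_{j=1}^su_j\bar u_j$. In the connected sum of $M$ with
$s+2$ copies of $\overline{\cc P}{}^2$, let $E_1,\dots,E_{s+2}$ be the
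exceptional classes, and put
$$y=Nz+\sum_{j=1}^su_jE_j,\qquad a=y+E_{s+1},\qquad b=y+E_{s+2}.$$
Then $\lambda(y,y)=1$, so $\lambda(a,a)=\lambda(b,b)=0$ and $\lambda(a,b)=1$.

By the hyperbolic embedding theorem of Freedman and Quinn~\cite{fq}, in the form
proved in~\cite[Section 2.1]{prt}, an oriented 4--manifold with good fundamental
group containing such a pair $a,b\in\pi_2$ is homeomorphic to
$M'\cs(S^2\times S^2)$ for some $M'$. Abelian groups are good. The manifold $M'$
has group $G$, represents $\alpha$, and has $b^+(M')=b^+(M)-1$. Repeating this
step we reach $b^+\le2n-3$. Hence $p(G)\le2n-4$, which completes the proof of
Theorem~\ref{sigthm}.

\section{Remarks and questions}

Theorem~\ref{mainthm} leaves no case open, and it shows that the difference
between categories found in~\cite{me} does not occur for $q$ of an abelian group.
Theorem~\ref{sigthm} is less complete in two respects.

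First, it gives the exact value of $p(G)$ only when $n-1$ is a power of 2. The
upper bound is not always attained, since $T^4$ shows that $p(\zz^4)=0$. The
proof of the lower bound suggests that the general answer is tied to the
immersion problem for real projective spaces.

Second, the upper bound relies on topological surgery, and we have not proved it
for smooth manifolds. Does the smooth version of $p(\zz^n)$ also grow linearly?
If it does not, then $p$ depends on the category, which would answer a question
raised in~\cite{me}.

\begin{thebibliography}{99}

\bibitem{ah} A. Adem and I. Hambleton, {\em Minimal Euler characteristics for
even-dimensional manifolds with finite fundamental group}, Forum Math. Sigma
{\bf 11} (2023), e24.

\bibitem{ap} A. Akhmedov and B. D. Park, {\em Exotic smooth structures on small
4-manifolds with odd signatures}, Invent. Math. {\bf 181} (2010), 577--603.

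\bibitem{da} D. M. Davis, {\em A strong non-immersion theorem for real projective
spaces}, Ann. of Math. {\bf 120} (1984), 517--528.

\bibitem{dr} M. A. Dritschel, {\em On factorization of trigonometric
polynomials}, Integral Equations Operator Theory {\bf 49} (2004), 11--42.

\bibitem{fq} M. H. Freedman and F. Quinn, {\em Topology of 4-manifolds},
Princeton University Press, 1990.

\bibitem{hw} J.-C. Hausmann and S. Weinberger, {\em Caract\'eristiques d'Euler et
groupes fondamentaux des vari\'et\'es de dimension 4}, Comment. Math. Helv.
{\bf 60} (1985), 139--144.

\bibitem{hi} M. W. Hirsch, {\em Immersions of manifolds}, Trans. Amer. Math. Soc.
{\bf 93} (1959), 242--276.

\bibitem{jo} N. Johnston, {\em Non-positive-partial-transpose subspaces can be as
large as any entangled subspace}, Phys. Rev. A {\bf 87} (2013), 064302.

\bibitem{ki} R. Kirby, {\em Problems in low-dimensional topology}, in Geometric
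Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{kl} P. Kirk and C. Livingston, {\em The Hausmann--Weinberger 4--manifold
invariant of abelian groups}, Proc. Amer. Math. Soc. {\bf 133} (2005),
1537--1546; arXiv:math/0307101.

\bibitem{kl2} P. Kirk and C. Livingston, {\em The geography problem for
4--manifolds with specified fundamental group}, Trans. Amer. Math. Soc. {\bf 361}
(2009), 4091--4124; arXiv:math/0608103.

\bibitem{ko} D. Kotschick, {\em Four-manifold invariants of finitely presentable
groups}, in Topology, Geometry and Field Theory, World Scientific, 1994.

\bibitem{me} M. Miller Eismeier, {\em The topological and smooth
Hausmann--Weinberger invariants disagree}, arXiv:2601.07040.

\bibitem{prt} M. Powell, A. Ray and P. Teichner, {\em The 4-dimensional disc
embedding theorem and dual spheres}, arXiv:2006.05209.

\end{thebibliography}

\end{document}
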